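\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\egamma}{\underline{\operatorname{E}}\Gamma}

\title[Bredon dimension and subgroup posets]{A short proof of the subgroup poset formula for Bredon cohomological dimension}
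\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-P\'erez expressed the Bredon cohomological dimension of a group, for any class of subgroups of bounded length, through the actions of Weyl groups on posets of overgroups. We read this formula off a single explicit resolution, and show that the ascending chain condition is enough for it to hold. We also give short proofs of her bound for $\underline{\cd}\,\Gamma$ and of her formula for the equivariant Euler class of $\egamma$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Connolly and Ko\'zniewski \cite{CK} found that the singular part of the classifying space for proper actions $\egamma$ has the homotopy type of the poset of non-trivial finite subgroups of $\Gamma$, and used this to study the dimension of $\egamma$. Mart\'inez-P\'erez \cite{MP} turned this connection into an exact formula, valid for every commutative coefficient ring $R$ and every \emph{class} $\HH$, that is, every non-empty conjugation invariant set of subgroups of $\Gamma$. The purpose of this note is to give a simpler proof of her formula.

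\begin{thmA}[\cite{MP}]
If the chains of subgroups in the class $\HH$ have bounded length, then
$$\cd_\HH\Gamma=\sup_{H\in\HH}\pd_{WH}\Sigma\widetilde\HH_{H\bullet}.$$
\end{thmA}

\noindent Here $WH=N_\Gamma(H)/H$, and $\Sigma\widetilde\HH_{H\bullet}$ is the augmented chain complex of the poset $\HH_H=\{K\in\HH\mid H<K\}$, shifted up by one degree. Both sides may be infinite.

The proof in \cite{MP}, which is the only one we know in this generality, has three stages. An arbitrary resolution is compared with the poset by passing to a second category, that of local coefficient systems, and taking colimits there. The upper bound comes from building a resolution by iterated mapping cones. The lower bound comes from analysing a free resolution of minimal length.

We need none of these steps. We preorder the cosets of the members of $\HH$ by inclusion of their stabilizers. The chains in this preordered set already form a free Bredon resolution, and the comparison with the poset is the map sending a coset to its stabilizer. Sorting the chains by stabilizer then gives both inequalities. The same resolution yields the resolutions constructed in \cite{MP} (Corollary \ref{resolution}), and it allows the bound on lengths to be relaxed to the ascending chain condition (Theorem \ref{acc}).

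The tools are known ones. The nerve of our preordered set is the bar construction of Elmendorf \cite{El}. For finite groups, it and its map to the subgroup poset are familiar from homology decompositions \cite{Dw,GS}. Filtering by isotropy is standard \cite{Lu1}. Coefficients concentrated on one conjugacy class were used by Jackowski, McClure and Oliver \cite{JMO}, and Grodal \cite{Gr} computed their cohomology from $p$-subgroup complexes; see also Symonds \cite[Proposition 8.6]{Sy}. Such coefficients also underlie the dimension formulas of \cite{DMP,PP} for groups with a cocompact classifying space, and a variant is used in \cite{LP}. Our contribution is to observe that these tools give Theorem A directly.

The last two sections, which are not needed for Theorem A, treat the other two theorems announced in the introduction of \cite{MP}. Let $\FF$ be the class of finite subgroups, put $\underline{\cd}\,\Gamma=\cd_\FF\Gamma$, and for a group $W$ let $B(W)$ be the module of functions $W\to R$ with finite image.

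\begin{thmB}[\cite{MP}]
Suppose that the finite subgroups of $\Gamma$ have bounded order and that $\underline{\cd}\,\Gamma<\infty$. Let $l:\FF\to\Z$ be order reversing. Suppose that every $H\in\FF$ satisfies $\pd_{WH}B(WH)\leq l(H)$ and at least one of the conditions
\begin{itemize}
\item[i)] $l(K)<l(H)$ for all $K\in\FF_H$,
\item[ii)] $|\FF_H|$ is contractible.
\end{itemize}
Then $\underline{\cd}\,\Gamma\leq l(1)$.
\end{thmB}

\begin{thmC}[\cite{MP}]
If $\Gamma$ is elementary amenable of type $\operatorname{FP}_\infty$, the equivariant Euler class of $\egamma$ is
$$\chi^\Gamma(\egamma)=\sum_{F\in\Omega/\Gamma}\Big([\Gamma/F]+\sum_{\substack{H<F\\ C_G(H)\neq1}}\frac{e(\widetilde{\mathcal B}^F_{H\bullet})}{|F:H|}[\Gamma/H]\Big).$$
\end{thmC}

\noindent The notation of Theorem C is explained in Section \ref{euler}.

\section{The coset resolution and the dimension formula}\label{main}

\noindent We first fix notation. All modules are over a commutative ring $R\neq0$, and groups act on the left. A \emph{Bredon module} is a contravariant functor $M$ from the category of $\Gamma$-sets $\Gamma/T$, $T\in\HH$, to $R$-modules. Its value at $\Gamma/T$ is a $WT$-module, written $M(T)$. The \emph{free} Bredon modules are the functors $T\mapsto R[Y^T]$, where $Y$ is a $\Gamma$-set with stabilizers in $\HH$. The projective dimension of the constant functor $\underline R$ is $\cd_\HH\Gamma$. For a $WH$-module $U$ put $\ind_HU(T)=R[(\Gamma/H)^T]\otimes_{WH}U$. By Yoneda's lemma,
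\begin{equation}\label{adj}
\Hom_\HH(\ind_HU,M)=\Hom_{WH}(U,M(H)).
\end{equation}

A \emph{projective resolution} of a non-negatively graded complex $C_\bullet$ is a quasi-isomorphism $Q_\bullet\to C_\bullet$ from a non-negatively graded complex of projectives. The least possible length of $Q_\bullet$ is $\pd C_\bullet$, which is $-\infty$ if $C_\bullet$ is exact. Put $\Ext^n(C_\bullet,U)=\coh^n\Hom(Q_\bullet,U)$. As for modules,
\begin{equation}\label{pd}
\pd C_\bullet=\sup\{n\mid \Ext^n(C_\bullet,U)\neq0\text{ for some module }U\}.
\end{equation}
(The vanishing of $\Ext^n$ for $U=Q_n/\partial Q_{n+1}$ makes $\partial:U\to Q_{n-1}$ split injective. If this holds for all $n>d$, the resolution can be truncated in degree $d$.)

For a preordered set $S$, let $S_\bullet$ be the normalized chain complex of its nerve. It has as a basis the \emph{simplices} $s_0\preceq\dots\preceq s_n$ with $s_i\neq s_{i+1}$, and a sequence with two equal neighbours is read as zero. For a poset this is the usual simplicial chain complex. Order preserving maps $f\preceq g$ induce chain homotopic maps, by the prism operator
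$$(s_0,\dots,s_n)\mapsto\sum_i(-1)^i(fs_0,\dots,fs_i,gs_i,\dots,gs_n).$$
In particular $\HH_{\geq H}=\{H\}\cup\HH_H$ has the homology of a point. We put
$$L_H=(\HH_{\geq H})_\bullet/(\HH_H)_\bullet .$$
This complex has as a basis the chains that begin with $H$. Deleting $H$ identifies it, up to signs, with $\Sigma\widetilde\HH_{H\bullet}$.

\begin{definition}
Let $\Delta=\coprod_{K\in\HH}\Gamma/K$, and let $\pi:\Delta\to\HH$ be the $\Gamma$-map sending $x$ to its stabilizer $\Gamma_x$. Preorder $\Delta$ by setting $x\preceq y$ if $\Gamma_x\leq\Gamma_y$. For $T,H\in\HH$ put
$$P_\bullet(T)=(\Delta^T)_\bullet=(\pi^{-1}\HH_{\geq T})_\bullet,\qquad
Q_H=(\pi^{-1}\HH_{\geq H})_\bullet/(\pi^{-1}\HH_H)_\bullet .$$
\end{definition}

\begin{lemma}\label{key}
For any class $\HH$, the complex $P_\bullet$ is a free resolution of $\underline R$, and $Q_H$ is a $WH$-free resolution of $L_H$.
\end{lemma}

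\begin{proof}
The stabilizer of a simplex $x_0\preceq\dots\preceq x_n$ is $\Gamma_{x_0}\in\HH$, so $P_n$ is free. The simplices with stabilizer exactly $H$ form a basis of $Q_H$, and $WH$ permutes them freely.

Let $s(K)$ be the trivial coset in $\Gamma/K$. Both $s$ and $\pi$ preserve the order, $\pi s=\mathrm{id}$ and $s\pi\preceq\mathrm{id}$. Hence $\pi:(\pi^{-1}S)_\bullet\to S_\bullet$ is a quasi-isomorphism for every subset $S\subseteq\HH$. Taking $S=\HH_{\geq T}$ shows that $P_\bullet(T)$ resolves $R$. Taking $S=\HH_{\geq H}$ and $S=\HH_H$, the five lemma shows that the $WH$-map $Q_H\to L_H$ induced by $\pi$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\lambda(H)$ be the greatest length of a chain in $\HH$ ending at $H$. The function $\lambda$ is bounded, strictly increasing and invariant under conjugation. Let $P^i_\bullet\subseteq P_\bullet$ be spanned by the simplices $\sigma$ with $\lambda(\Gamma_\sigma)\geq i$. A face of $\sigma$ has either the same stabilizer as $\sigma$ or one with larger $\lambda$. So the $P^i_\bullet$ form a finite filtration by subcomplexes, split in each degree, and $gH\otimes\sigma\mapsto g\sigma$ is an isomorphism of complexes
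\begin{equation}\label{layers}
\bigoplus_{H\in\HH/\Gamma,\ \lambda(H)=i}\ind_HQ_H\ \cong\ P^i_\bullet/P^{i+1}_\bullet ,
\end{equation}
where $\HH/\Gamma$ is a set of representatives for the conjugacy classes. By \eqref{adj}, for every Bredon module $M$ the complex $\Hom_\HH(P_\bullet,M)$ therefore has a finite filtration with factors
\begin{equation}\label{factors}
\prod_{H\in\HH/\Gamma,\ \lambda(H)=i}\Hom_{WH}(Q_H,M(H)).
\end{equation}
By Lemma \ref{key}, these factors have no cohomology in degrees above $\sup_H\pd_{WH}L_H$. The same is then true of $\Hom_\HH(P_\bullet,M)$, so $\cd_\HH\Gamma\leq\sup_H\pd_{WH}L_H$.

Conversely, fix $H\in\HH$ and a $WH$-module $U$. As $H$ is not conjugate to a proper subgroup of itself, we have $(\Gamma/H)^H=WH$, and the values of $\ind_HU$ at the subgroups not conjugate to $H$ form a submodule. The quotient $M$ satisfies $M(H)=U$ and vanishes outside the conjugacy class of $H$. For this $M$ only the term $\Hom_{WH}(Q_H,U)$ survives in \eqref{factors}, so
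\begin{equation}\label{atomic}
\Ext^n_\HH(\underline R,M)=\Ext^n_{WH}(L_H,U)\quad\text{for all }n.
\end{equation}
By \eqref{pd}, $\pd_{WH}L_H\leq\cd_\HH\Gamma$.
\end{proof}

This finishes the proof of the main theorem. The filtration also gives back \cite[Theorem 2.5]{MP}.

\begin{corollary}\label{resolution}
Under the hypothesis of Theorem A, choose for each $H$ a $WH$-free resolution $Q'_H$ of $\Sigma\widetilde\HH_{H\bullet}$. Then $\underline R$ has a free resolution whose underlying graded module is $\bigoplus_{H\in\HH/\Gamma}\ind_HQ'_H$.
\end{corollary}

\begin{proof}
Since the filtration splits in each degree, $P^i_\bullet$ is the mapping cone of a chain map $\Sigma^{-1}(P^i_\bullet/P^{i+1}_\bullet)\to P^{i+1}_\bullet$. Composing a map with homotopy equivalences on either side does not change the homotopy type of its cone, and $Q'_H\simeq Q_H$ by Lemma \ref{key}. So by \eqref{layers} and downward induction, $P^i_\bullet$ is homotopy equivalent to a complex whose underlying graded module is the sum of the $\ind_HQ'_H$ with $H\in\HH/\Gamma$ and $\lambda(H)\geq i$. Take $i=0$.
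\end{proof}

To weaken the hypothesis we add one conjugacy class at a time, and argue as in Eklof's lemma \cite{Ek}.

\begin{theorem}\label{acc}
The formula of Theorem A holds for every class $\HH$ that contains no infinite strictly ascending chain.
\end{theorem}

\begin{proof}
By transfinite recursion, choose $H_\alpha$ maximal among the members of $\HH$ not conjugate to any $H_\beta$ with $\beta<\alpha$, until no member is left. Every proper overgroup of $H_\alpha$ in $\HH$ is conjugate to an earlier $H_\beta$. Hence the simplices whose stabilizer is conjugate to some $H_\beta$ with $\beta<\alpha$ span a subcomplex $D^\alpha_\bullet$ of $P_\bullet$, and $D^{\alpha+1}_\bullet/D^\alpha_\bullet\cong\ind_{H_\alpha}Q_{H_\alpha}$.

No member of $\HH$ is conjugate to a proper subgroup of itself, since this would produce an infinite ascending chain. So the module $M$ in \eqref{atomic} is still defined for $H=H_\alpha$. It receives no non-zero maps from the free modules $D^\alpha_n$ and $P_n/D^{\alpha+1}_n$. Thus \eqref{atomic} and the lower bound remain true.

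For the upper bound let $M$ be arbitrary, let $n>\sup_H\pd_{WH}L_H$ and let $f:P_n\to M$ be a cocycle. We construct compatible maps $g_\alpha:D^\alpha_{n-1}\to M$ with $g_\alpha\partial=f$ on $D^\alpha_n$, taking unions at limit ordinals. Given $g_\alpha$, extend it by zero on the new simplices to $g:D^{\alpha+1}_{n-1}\to M$. Then $f-g\partial$ is a cocycle of $D^{\alpha+1}_\bullet/D^\alpha_\bullet$. By \eqref{adj} and Lemma \ref{key} it equals $h\partial$ for some $h$ vanishing on $D^\alpha_{n-1}$, and we put $g_{\alpha+1}=g+h$. The union of the $g_\alpha$ exhibits $f$ as a coboundary.
\end{proof}

\begin{example}
Let $R=\Z$, let $\Gamma=\Z^n$ with $n\geq2$, and let $\HH$ be the class of cyclic subgroups. Theorem \ref{acc} applies, although Theorem A does not. If $H$ is maximal cyclic, then $L_H=\Z$ has projective dimension $n-1$. For every other $H\neq1$ the poset $\HH_H$ has a greatest element, so $L_H$ is exact. Finally, $\HH_1$ has infinitely many components, all contractible. So the homology of $L_1$ is a non-zero free abelian group in degree $1$, with trivial action. We recover the known value $\cd_\HH\Z^n=n+1$; compare \cite{LW}.

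Some chain condition is necessary. For the finite subgroups of a Pr\"ufer group every $L_H$ is exact, and the formula fails.
\end{example}

\section{Finite subgroups and bounded functions}\label{finite}

\noindent In this section $\HH=\FF$, the finite subgroups of $\Gamma$ have bounded order, and $d_H=\pd_{WH}L_H$. As in \cite{MP}, Theorem B follows by induction from the inequality of \cite[Lemma 2.9]{MP}, which comes from filtering $(\FF_H)_\bullet$ by smallest subgroups. We prove that inequality by testing against free modules. The module $B(W)$ then enters only through the following known fact (compare \cite{CoK}).

\begin{lemma}\label{bounded}
If $W$ is a group and $U$ is a free $RW$-module, then $\coh^n(W,U)=0$ for $n>\pd_WB(W)$.
\end{lemma}

\begin{proof}
Write $B=B(W)$. The inclusion of the constants $R\to B$ splits over $R$. So the $W$-map $\Hom_R(B,U)\to U$ is onto, and it splits because $U$ is free. Let $C_\bullet$ be the bar resolution of $R$. By adjunction, the map $\iota:C_\bullet\to C_\bullet\otimes_RB$ induces a surjection on $\coh^n\Hom_W(-,U)$. But $C_\bullet\otimes_RB$ is a resolution of $B$, so by the comparison theorem $\iota$ factors up to homotopy through any projective resolution of $B$. The surjection is therefore zero for $n>\pd_WB$.
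\end{proof}

\begin{lemma}\label{step}
If $d_H<\infty$, then $d_H\leq\max\{\pd_{WH}B(WH),\ \sup_{K\in\FF_H}d_K+1\}$.
\end{lemma}

\begin{proof}
Put $W=WH$ and suppose that $n=d_H$ exceeds the right hand side. The functor $\Ext^n_W(L_H,-)$ is right exact and non-zero, so it is non-zero on some free module $U$. As $(\FF_{\geq H})_\bullet$ resolves $R$, the definition of $L_H$ gives an exact sequence
$$\Ext_W^{n-1}((\FF_H)_\bullet,U)\to\Ext^n_W(L_H,U)\to\coh^n(W,U).$$
The last term is zero by Lemma \ref{bounded}. We reach a contradiction by showing that the first is zero too.

Filter $(\FF_H)_\bullet$ by the order of the smallest subgroup in a chain. The filtration is finite. Its factors are direct sums of induced complexes $RW\otimes_{RV}L_K$, where $K\in\FF_H$ and $V$ is the stabilizer of $K$ in $W$. So it is enough to show that $\Ext^{n-1}_V(L_K,U)=0$.

The group $V$ acts on $L_K$ through the natural map $V\to WK$, whose kernel $E=N_K(H)/H$ is finite. Since $U$ is free over $RE$, we have $\coh^j(E,U)=0$ for $j>0$. Taking $E$-fixed points thus turns an injective $V$-resolution of $U$ into an injective $V/E$-resolution of $U^E$, and
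$$\Ext^{n-1}_V(L_K,U)=\Ext^{n-1}_{V/E}(L_K,U^E).$$
This vanishes because $V/E\leq WK$ and $n-1>d_K$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, $d_H<\infty$ for every $H$. We show that $d_H\leq l(H)$ by downward induction on $|H|$. In case ii), $L_H$ is exact. In case i), $d_K+1\leq l(K)+1\leq l(H)$ for all $K\in\FF_H$, and Lemma \ref{step} applies. Since $l(H)\leq l(1)$, Theorem A gives the result.
\end{proof}

\section{The equivariant Euler class for solvable groups}\label{euler}

\noindent Let $\Gamma$ be elementary amenable of type $\operatorname{FP}_\infty$. We start from the same structural facts as \cite{MP}. The group $\Gamma$ is virtually torsion free solvable of finite Hirsch length, and it has a cocompact model $X$ for $\egamma$ (see \cite{KMN}). It has a normal subgroup $G$ of finite index with a finite series of normal subgroups of $\Gamma$ whose factors are torsion free abelian of finite rank \cite[5.2.5]{LR}.

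Let $A(\Gamma)$ be the Grothendieck group of $\Gamma$-sets with finite stabilizers and finitely many orbits. The class $\chi^\Gamma(\egamma)\in A(\Gamma)$ is the alternating sum of the $\Gamma$-sets of $n$-cells of $X$. Let $\Omega$ be the set of maximal finite subgroups $F$ with $C_G(F)=1$. For $H<F\in\Omega$ put
$$\mathcal B^F_H=\{S\mid H<S<F,\ C_G(S)\neq1\}.$$
Its reduced Euler characteristic is $e(\widetilde{\mathcal B}^F_{H\bullet})$, which is $-1$ if the poset is empty.

For a finite subgroup $T$, let $\varepsilon(T)=1$ if $C_G(T)=1$, and $\varepsilon(T)=0$ otherwise. Note that $N_G(T)=C_G(T)$, because $[N_G(T),T]\leq G\cap T=1$. In particular each $F\in\Omega$ has finite normalizer, so $N_\Gamma(F)=F$.

The group theory we need is \cite[Lemma 4.7]{MP}. We include a proof, which follows the same induction.

\begin{lemma}\label{unique}
If $\varepsilon(T)=1$, then $T$ lies in exactly one member of $\Omega$.
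\end{lemma}

\begin{proof}
It suffices to show that the finite subgroups containing $T$ generate a finite group $S$. This uses only the series of $G$, and we argue by induction on its length. The case $G=1$ is trivial. Let $A$ be the lowest non-trivial term.

The group $\coh^1(T,A)$ is finite, being a quotient of finite exponent of a torsion free abelian group of finite rank. So the complements to $A$ in $TA$ fall into finitely many $A$-conjugacy classes. If $T$ centralizes $gA\in G/A$, all the $T^{g^i}$ are such complements. Hence $g^jag^{-i}\in N_G(T)=1$ for some $a\in A$ and $i\neq j$, and $g\in A$ because $G/A$ is torsion free. Thus $C_{G/A}(T)=1$, and $SA/A$ is finite by induction.

As $\coh^2(SA/A,A\otimes\Q)=0$, the group $SA$ acts affinely on $A\otimes\Q$, with $A$ acting by translations. Every finite subgroup has a fixed point, and $T$ has only one because $C_A(T)=1$. So $S$ fixes this point. Therefore $S\cap A=1$ and $S$ is finite.
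\end{proof}

We verify Theorem C by counting fixed points. Up to normalization, the maps $m_T$ below are the components of L\"uck's $L^2$-character map \cite[Chapter 6]{Lu2}. The expression for $b_F$ is a form of the idempotent formula of Gluck and Yoshida \cite{Gl,Yo}.

\begin{proof}[Proof of Theorem C]
For $T$ finite and $[Y]\in A(\Gamma)$, let $m_T[Y]$ be the number of $C_G(T)$-orbits in $Y^T$. This is finite, as $C_\Gamma(T)$ has at most $|\Hom(T,K)|$ orbits in $(\Gamma/K)^T$. The linear maps $m_T$ separate the elements of $A(\Gamma)\otimes\Q$: a non-zero element is detected by any $T$ of largest order in its support. So it suffices to show that $m_T$ takes the value $\varepsilon(T)$ on both sides of the formula.

On the left we get the Euler characteristic of the finite aspherical complex $X^T/C_G(T)$. This is $1$ if $C_G(T)=1$. Otherwise it is $0$, since $C_G(T)$ is solvable and, by Rosset's theorem \cite{Ro}, a finite aspherical complex whose fundamental group has a non-trivial abelian normal subgroup has Euler characteristic zero.

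For the right hand side, fix $F\in\Omega$. Put $c(F)=1$, put $c(H)=e(\widetilde{\mathcal B}^F_{H\bullet})$ if $H<F$ and $\varepsilon(H)=0$, and put $c(H)=0$ for the other $H<F$. Then
\begin{equation}\label{mobius}
\sum_{T\leq H\leq F}c(H)=\varepsilon(T)\quad\text{for all }T\leq F.
\end{equation}
Indeed, if $\varepsilon(T)=1$, only $H=F$ contributes. If $\varepsilon(T)=0$, the poset $\{T\}\cup\mathcal B^F_T$ is a cone and has Euler characteristic $1$. The chains with smallest member $H$ contribute $-c(H)$ to this number, so the terms with $H<F$ add up to $-1$.

Consider the rational combination of $F$-sets $b_F=\sum_{H\leq F}\frac{c(H)}{|F:H|}[F/H]$. For $T\leq F$, \eqref{mobius} gives
$$|b_F^T|=\frac1{|F|}\sum_{f\in F}\ \sum_{T^f\leq H\leq F}c(H)=\varepsilon(T).$$
The right hand side of Theorem C is $\sum_{F\in\Omega/\Gamma}\Gamma\times_Fb_F$. Now let $T$ be any finite subgroup. For an $F$-set $Y$, the fibre of $(\Gamma\times_FY)^T\to(\Gamma/F)^T$ over $gF$ is $Y^{T^g}$, and $C_G(T)$ acts freely on $(\Gamma/F)^T$. So $m_T$ takes the right hand side to
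$$\varepsilon(T)\sum_{F\in\Omega/\Gamma}m_T[\Gamma/F].$$
If $\varepsilon(T)=1$, the last sum counts the members of $\Omega$ containing $T$, because $N_\Gamma(F)=F$. By Lemma \ref{unique} it equals $1$.
\end{proof}

\end{document}
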